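\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\DU{\mathrm{DU}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\at{\mathrm{at}}
\newcommand\Eq{\mathrm{Eq}}
\newcommand\code[1]{\ulcorner #1\urcorner}

\title{Unification Modulo Distributivity with a Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solving equations modulo the two distributive laws, a multiplicative unit and
associativity of addition is undecidable, since it includes Hilbert's tenth
problem. Schmidt-Schau{\ss} proved that the problem is decidable for the
distributive laws alone, and for one distributive law with a unit. We settle the
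case of both distributive laws with a unit, for which Tid\'en and Arnborg proved
NP-hardness in the 1980s. Our main result is that unification in this theory is
decidable in exponential time, even with free constants and function symbols.
The same holds if addition is commutative. Without free symbols the problem is
NP-complete.

The proof constructs a model in which every sum has a factored form, and in which
products fail to factor uniquely only because certain multipliers commute. We show
that polynomially many exchanges of commuting powers suffice to verify a suitable
solution. This reduces the problem to context unification and linear Diophantine
equations.
\end{abstract}

\section{Introduction}

Unification is the problem of solving equations by formal manipulation. Suppose
$E$ is a set of identities. A finite system of equations between terms is
\emph{$E$-unifiable} if terms can be substituted for its variables so that every
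equation becomes a consequence of~$E$. The terms may contain \emph{free symbols},
that is, constants and function symbols that $E$ does not mention.

This paper is about the theory $\DU$ with the identities
\begin{equation}\label{eq:DU}
x(y+z)=xy+xz,\qquad (y+z)x=yx+zx,\qquad 1x=x1=x.
\end{equation}
Neither operation is assumed to be associative or commutative. If we add
associativity of addition, then every closed term in $1,+,\cdot$ is equal to a
numeral $1+\cdots+1$. Unification without free symbols then amounts to solving
polynomial equations in positive integers, which is
undecidable~\cite{Matiyasevich}. We show that the problem becomes decidable when
this one law is left out.

It is tempting to begin by multiplying everything out, but the result is not
unique. For example, the two expansions of $(1+1)(x+y)$ give
\[
(x+x)+(y+y)=(x+y)+(x+y).
\]
It is better to factor. If $C[\,\cdot\,]$ is a product with one empty place, then
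$C[u]+C[v]=C[u+v]$. So one can try to write each sum as $C[u+v]$ with $C$ as large
as possible, and then regard $u+v$ as indivisible.

\paragraph{The effect of the unit.}
With a unit there need not be a largest~$C$. The sum $xz+(xz)z$ can be factored in
two ways, and we obtain
\begin{equation}\label{eq:example}
(xz)(1+z)=(x(1+z))z.
\end{equation}
More generally, the multiplications on the right by any two sums of $1$'s and $z$'s
commute, and likewise on the left. Thus every element $z$ has an infinite family of
commuting multipliers. In a unification problem we do not know in advance which
elements $z$ are involved, nor how often their multipliers must be exchanged. Most
of our work goes into these two points.

\paragraph{Some related work.}
Siekmann and Szab\'o~\cite{SiekmannSzabo} proved undecidability for the two
distributive laws with associativity of addition, even without a unit. Tid\'en and
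Arnborg~\cite{TidenArnborg} gave a decision procedure for one distributive law.
They also proved NP-hardness for both laws, with or without a unit.
Schmidt-Schau{\ss} then proved decidability for one law with a unit~\cite{SS96}
and for both laws without a unit~\cite{SS98}. To our knowledge, the decidability of
the fourth combination, the theory~$\DU$, has remained open. See~\cite{BaaderSnyder}
for a survey of unification theory.

Several of our ideas come from earlier work. For the theory without a unit,
Contejean~\cite{Contejean} and Schmidt-Schau{\ss}~\cite{SS98} factor terms and split
off a part that behaves like a free commutative monoid. The connection with context
unification is due to Schmidt-Schau{\ss}. We use Je\.z's theorem~\cite{Jez} that
context unification is decidable. We keep definitions from being circular by
restrictions on constants, as in Baader and Schulz~\cite{BaaderSchulz}. Finally,
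fixing the skeleton of a derivation and finding its terms by unification is a method
from the study of lengths of proofs; see Parikh~\cite{Parikh} and
Kraj\'\i\v{c}ek and Pudl\'ak~\cite{KrajicekPudlak}.

\paragraph{Outline of the paper and main results.}
Section~\ref{sec:prelim} gives the definitions and the consequences
of~(\ref{eq:DU}) that we need. Section~\ref{sec:scalars} treats systems without free
symbols and shows that their unifiability is NP-complete. This case is much simpler,
but it shows the plan of the general proof.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. It states that
$\DU$-unification with arbitrary free symbols is in EXPTIME.
Sections \ref{sec:shapes} and~\ref{sec:addition} construct a model of~$\DU$.
Sections \ref{sec:witness} and~\ref{sec:short} turn a solution in this model into a
witness with polynomially many lines, although the lines may contain very large
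terms. Section~\ref{sec:decide} decides whether such a witness exists. It also
extends the result to commutative addition and to arbitrary positive sentences.

\section{Flat systems and contexts}\label{sec:prelim}

A \emph{$\DU$-algebra} is a model of~(\ref{eq:DU}) together with an interpretation
of the free symbols. Let $\mathcal F$ be the algebra of closed terms modulo~$\DU$.
Any variables that remain in a unifier can be replaced by~$1$. Hence a system is
unifiable if and only if it has a solution in~$\mathcal F$, and in that case it has
a solution in every $\DU$-algebra.

\begin{definition}
A system is \emph{flat} if each of its equations has one of the forms
\[
x=1,\qquad x=yz,\qquad x=y+z,\qquad x=f(y_1,\ldots,y_r),
\]
where $x,y,z,y_i$ are variables and $f$ is a free symbol of arity $r\ge0$.
\end{definition}

Any system can be made flat in polynomial time: introduce a variable for each
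subterm, and identify the variables for the two sides of each equation. From now
on, $\Gamma$ is a flat system and $n$ is its size.

A \emph{context} is a term with exactly one occurrence of a hole~$\square$. We write
$C[T]$ for the result of filling the hole with~$T$, and $C^m$ for the $m$-fold
composition of~$C$. \emph{Product terms} and \emph{product contexts} are built from
constants using multiplication only.

For an element $z$ of a $\DU$-algebra, let $\Lin(z)$ be the closure of $\{1,z\}$
under addition. The members of $\Lin(1)$ are called \emph{scalars}.

\begin{lemma}\label{lem:laws}
The following hold in every $\DU$-algebra, for all scalars $s$ and~$t$.
\begin{itemize}
\item[\rm(a)] $sx=xs$ and $s(xy)=(sx)y=x(sy)$. Each set $\Lin(z)$ is closed under
multiplication by~$s$. Consequently, the scalars form a commutative monoid, and
$(sx)(ty)=(st)(xy)$.
\item[\rm(b)] $C[sx+ty]=sC[x]+tC[y]$ for every product context~$C$.
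\item[\rm(c)] If $p,q\in\Lin(z)$, then $(xp)q=(xq)p$ and $p(qx)=q(px)$.
\end{itemize}
\end{lemma}

\begin{proof}
The identities and the closure property in~(a) hold for $s=1$. By distributivity,
if they hold for $s'$ and $s''$, then they hold for $s'+s''$. Part~(b) follows by
induction on~$C$. The identities in~(c) hold when $p,q\in\{1,z\}$, and both sides
of each are additive in~$p$ and in~$q$.
\end{proof}

We will use the following theorem.

\begin{theorem}[Je\.z~\cite{Jez}]\label{thm:jez}
The following problem is in {\rm EXPTIME}. We are given a finite signature and
finitely many equations between terms that may contain term variables and unary
context variables. For each term variable we are also given a regular set of terms,
specified by a finite tree automaton. The question is whether the term variables can
be replaced by closed terms from their sets, and the context variables by closed
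contexts, so that the two sides of each equation become identical.
\end{theorem}

\section{Equations without free symbols}\label{sec:scalars}

We first construct a model for the scalars. Let $S_0=\{1\}$, and let $S_{i+1}$ be the
free commutative monoid generated by the formal symbols $[s,t]$ with $s,t\in S_i$.
The union $S$ of this increasing chain is a free commutative monoid. Define
\begin{equation}\label{eq:scalarsum}
ds+dt:=d\,[s,t]\qquad\hbox{when $s$ and $t$ are coprime.}
\end{equation}
This defines the sum of any two elements, with $d$ their greatest common divisor.
Multiplying both summands by an element multiplies $d$ by that element and leaves
$s$ and $t$ unchanged. Thus $S$ satisfies~(\ref{eq:DU}).

A list of \emph{scalar definitions} is a list $\gamma_i:=s_i+t_i$, for
$i=1,\ldots,m$, where the $\gamma_i$ are new symbols and $s_i,t_i$ are commutative
monomials in $\gamma_1,\ldots,\gamma_{i-1}$. By Lemma~\ref{lem:laws}(a), such a list
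gives each monomial a scalar value in~$\mathcal F$.

\begin{lemma}\label{lem:project}
For any $m$ generators of~$S$, there are $m$ scalar definitions and a monoid
homomorphism $\pi$ from $S$ to the monomials with the following property. Each given
generator $[s,t]$ is mapped to a symbol whose definition is $\pi(s)+\pi(t)$.
\end{lemma}

\begin{proof}
Order the given generators by the stage at which they appear. Map the $i$-th one
to~$\gamma_i$, and map all other generators of~$S$ to~$1$.
\end{proof}

\begin{theorem}\label{thm:scalars}
$\DU$-unification without free symbols is {\rm NP}-complete.
\end{theorem}

\begin{proof}
We claim that $\Gamma$ is unifiable if and only if there are at most $n$ scalar
definitions and a monomial $s_x$ for each variable~$x$, such that $s_x=1$ for each
equation $x=1$, $s_x=s_ys_z$ for each equation $x=yz$, and for each equation $x=y+z$
there are an index~$i$ and a monomial~$d$ with
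\begin{equation}\label{eq:scalarcond}
s_y=ds_i,\qquad s_z=dt_i,\qquad s_x=d\gamma_i .
\end{equation}
The values of such monomials solve $\Gamma$ in~$\mathcal F$. Conversely, take a
solution in~$S$. Each equation $x=y+z$ determines one generator
by~(\ref{eq:scalarsum}), and we apply Lemma~\ref{lem:project} to these generators.

Once $m$ and the indices~$i$ have been guessed, the conditions are linear equations
in the exponents of the monomials. Their solvability in nonnegative integers is
in~NP.

For hardness, represent each clause $\{x,y,z\}$ of an instance of positive
one-in-three satisfiability by the equation $x(yz)=1+1$. A satisfying assignment
gives a unifier with values $1$ and $1+1$. Conversely, when a closed unifier is
evaluated in the positive integers, exactly one variable of each clause has
value~$2$.
\end{proof}

\section{Equations with free symbols}\label{sec:main}

\begin{theorem}\label{thm:main}
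$\DU$-unification with free constants and free function symbols is decidable in
exponential time.
\end{theorem}

We follow the same plan as in Theorem~\ref{thm:scalars}. We solve $\Gamma$ in an
explicit model, keep only the sums that the equations of $\Gamma$ name, and describe
what remains by equations of a simpler kind. An element of the model will be a pair
consisting of a member of~$S$ and a ``shape''.

\subsection{The algebra of shapes}\label{sec:shapes}

We define shapes by induction on their \emph{weight}~$w$. At the same time we give
each shape $a\ne1$ a \emph{base} $\beta(a)$, which is also a shape. We write $a\sim b$
if $a,b\neq 1$ and $\beta(a)=\beta(b)$. We call $a$ and $b$ \emph{compatible} if
$a=1$, $b=1$ or $a\sim b$. The intuition is that $a$ is a sum of copies of $1$
and~$\beta(a)$.

\begin{definition}\label{def:shapes}
The only shape of weight~$0$ is~$1$. The shapes of weight $\ell>0$ are as follows.
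\begin{itemize}
\item[1.] The formal expressions $f[s_1,a_1;\ldots;s_r,a_r]$, where $f$ is a free
symbol of arity~$r$, $s_i\in S$, and the $a_i$ are shapes of total weight $\ell-1$.
\item[2.] The formal expressions $[s,a;t,b]$, where $s,t\in S$ and $a,b$ are distinct
shapes of total weight $\ell-1$.
\item[3.] The classes of pairs $(a,b)$ of shapes other than~$1$, of total
weight~$\ell$, under the equivalence relation generated by the moves
\[
(xp,q)\leftrightarrow(xq,p)\quad\hbox{(right move)},\qquad
(p,qx)\leftrightarrow(q,px)\quad\hbox{(left move)}.
\]
Here $p\sim q$, and $x$ is any shape, possibly~$1$.
\end{itemize}
The class of $(a,b)$ is the \emph{product} $ab$, and its members are its
\emph{factorizations}. We also put $1a=a1=a$. Shapes of the first two kinds are
\emph{atoms}. An atom is \emph{linear} if it is $[s,a;t,b]$ with $a$ and $b$
compatible; its base is then the base of whichever of $a,b$ is not~$1$. Products and
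nonlinear atoms are their own bases.
\end{definition}

Let $N$ be the set of shapes. By construction,
\begin{equation}\label{eq:commute}
(xp)q=(xq)p\quad\hbox{and}\quad p(qx)=q(px)\qquad\hbox{for compatible $p,q$.}
\end{equation}
We have $\beta(\beta(a))=\beta(a)$, and a linear atom is strictly heavier than its
base. Let $\at(a)$ be the multiset of atoms of which $a$ is a product; we do not look
inside atoms. It is well defined because moves preserve it. A \emph{right divisor}
of~$a$ is a shape $p\ne1$ such that $a=xp$ for some~$x$, possibly $x=1$. Every
statement below also holds with left and right interchanged.

\begin{lemma}\label{lem:disjoint}
Two distinct compatible shapes have no atom in common, and one of them is $1$ or an
atom.
\end{lemma}

\begin{proof}
This is clear if one of them is~$1$. Otherwise one is a linear atom. The other is
either a different linear atom or the common base, which is lighter.
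\end{proof}

\begin{lemma}\label{lem:factor}
\begin{itemize}
\item[\rm(a)] For each product, either any two distinct factorizations differ by one
right move, or any two differ by one left move. The first alternative holds if a
right move applies to some factorization. If moves of both kinds apply, then the
factorizations are $(a,b)$ and $(b,a)$, where $a\sim b$.
\item[\rm(b)] If $xp=x'p$, then $x=x'$.
\item[\rm(c)] If $xq=x'r$, where $q\sim r$ and $q\ne r$, then $x=yr$ and $x'=yq$ for
some~$y$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the three parts together, by induction on the weight of the product.

For~(a), first suppose that moves of both kinds apply within one class. Then both
apply to a single pair $(a,b)$. That is, $a=xp$ with $p\sim b$, and $b=qy$ with
$q\sim a$. If $x=1$, then $\beta(a)=\beta(b)$. If $x\ne1$, then
\[
w(\beta(a))=w(a)>w(p)\ge w(\beta(b)).
\]
In the same way $w(\beta(b))\ge w(\beta(a))$, with strict inequality if $y\ne1$.
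Hence $x=y=1$ and $a\sim b$. This argument covers every move from $(a,b)$ or
$(b,a)$. So these are the only factorizations, and they differ by a move of either
kind.

It remains to show that two successive right moves can be replaced by at most one.
Suppose they lead from $(xp,q)$ to $(xq,p)=(x'r,p)$ and then to $(x'p,r)$, where
$p\sim q\sim r$. If $q=r$, then $x=x'$ by the induction hypothesis~(b), and we are
back at the first pair. Otherwise $x=yr$ and $x'=yq$ by the induction hypothesis~(c).
By~(\ref{eq:commute}), the first and last pairs are $((yp)r,q)$ and $((yp)q,r)$.
They differ by one right move.

For~(b), comparing weights lets us assume that $x,x',p\ne1$. If $x\neq x'$, then
$(x,p)$ and $(x',p)$ differ by one move. A right move gives $x=yp=x'$. A left move
gives $p=xy=x'y$, and so $x=x'$ by induction.

For~(c), Lemma~\ref{lem:disjoint} says that $q$ and $r$ have no atom in common. In
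particular $x,x'\ne1$, so $(x,q)$ and $(x',r)$ differ by one move. A right move gives
the conclusion. A left move gives $q=x'y$ and $r=xy$. Then $y=1$, and the conclusion
holds again.
\end{proof}

\subsection{Adding shapes}\label{sec:addition}

An \emph{operator} is a map $R_p\colon x\mapsto xp$ or $L_p\colon x\mapsto px$ on~$N$,
where the \emph{multiplier} $p$ is not~$1$. Operators are injective by
Lemma~\ref{lem:factor}(b). Two shapes are \emph{coprime} if no operator has both in
its range. The next lemma says that it does not matter how common operators are
removed from two summands. Its third case is the situation of~(\ref{eq:example}).

\begin{lemma}\label{lem:sigma}
For $s,t\in S$ there is a function $\sigma=\sigma_{s,t}$ from pairs of distinct
shapes to shapes such that $\sigma(a,b)=[s,a;t,b]$ for coprime $a,b$, and
$\sigma(oa,ob)=o\,\sigma(a,b)$ for every operator~$o$.
\end{lemma}

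\begin{proof}
We use the two conditions to define $\sigma$ by induction on $w(a)+w(b)$. Suppose
$a\neq b$, $a=o_1a_1=o_2a_2$ and $b=o_1b_1=o_2b_2$. We must show that
\begin{equation}\label{eq:diamond}
o_1\sigma(a_1,b_1)=o_2\sigma(a_2,b_2).
\end{equation}
This is clear if $o_1=o_2$. Otherwise there are three cases, up to symmetry.

\smallskip\noindent
\emph{Case 1: $o_1=R_p$ and $o_2=R_q$, with $p\sim q$.}
By Lemma~\ref{lem:factor}(c), there are $a_3,b_3$ with $a_1=a_3q$, $a_2=a_3p$,
$b_1=b_3q$ and $b_2=b_3p$. By induction, the two sides of~(\ref{eq:diamond}) are
$(\sigma(a_3,b_3)q)p$ and $(\sigma(a_3,b_3)p)q$. They are equal
by~(\ref{eq:commute}).

\smallskip\noindent
\emph{Case 2: $o_1=R_p$ and $o_2=R_q$, with $p\not\sim q$.}
We show that this cannot happen. The shapes $a_1,a_2$ are distinct, by cancellation.
They are also compatible: if neither is~$1$, then $(a_1,p)$ and $(a_2,q)$ must differ
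by a left move. The same holds for $b_1,b_2$. Now
\[
\at(a_2)-\at(a_1)=\at(p)-\at(q)=\at(b_2)-\at(b_1).
\]
By Lemma~\ref{lem:disjoint}, nothing cancels in the first or the last difference.
Hence $\at(a_i)=\at(b_i)$ for $i=1,2$. By the same lemma, some $a_i$ is $1$ or an
atom. For this~$i$ we have $a_i=b_i$, which contradicts $a\ne b$.

\smallskip\noindent
\emph{Case 3: $o_1=R_p$ and $o_2=L_q$.}
Any shape $c=c_1p=qc_2$ satisfies one of the following:
\begin{itemize}
\item[(i)] $c=qp$;
\item[(ii)] $p$ is a right divisor of~$q$, and $c=qr$ with $r$ compatible with~$p$;
\item[(iii)] $q$ is a left divisor of~$p$, and $c=rp$ with $r$ compatible with~$q$.
\end{itemize}
Indeed, $c_2=1$ gives~(ii), and $c_1=1$ gives~(iii). Otherwise $(c_1,p)$ and
$(q,c_2)$ are equal, differ by a right move, or differ by a left move. These give
(i), (ii) and~(iii), respectively.

Since $a\ne b$, they do not both satisfy~(i). By symmetry, assume that one of them
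satisfies~(ii), and write $q=xp$. Then the other satisfies~(ii) as well. For (i) is
now the case $r=p$ of~(ii); and (iii) implies $p=q$ by comparing weights, so that
$rp=qr$.

Thus $a=qr=(xr)p$ and $b=qr'=(xr')p$, where $r,r'$ are distinct and compatible
with~$p$. By cancellation, $(a_1,b_1)=(xr,xr')$ and $(a_2,b_2)=(r,r')$. By
Lemma~\ref{lem:disjoint}, $r$ and $r'$ are coprime. So $u=\sigma(r,r')$ is a linear
atom, and $u\sim p$. By induction, the two sides of~(\ref{eq:diamond}) are $(xu)p$
and $(xp)u$, which are equal.
\end{proof}

Let $M=S\times N$, with componentwise multiplication. For coprime $s,t\in S$, define
\begin{equation}\label{eq:sum}
(ds,a)+(dt,b):=
\begin{cases}
(d\,[s,t],\,a) & \hbox{if $a=b$,}\\
(d,\,\sigma_{s,t}(a,b)) & \hbox{if $a\ne b$.}
\end{cases}
\end{equation}
Let a free symbol $f$ map $(s_1,a_1),\ldots,(s_r,a_r)$ to
$(1,f[s_1,a_1;\ldots;s_r,a_r])$. If both summands in~(\ref{eq:sum}) are multiplied
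on the same side by an element of~$M$, then $s$ and $t$ do not change. Nor does the
case that applies, since operators are injective. It follows from
Lemma~\ref{lem:sigma} that $M$ is a $\DU$-algebra.

\subsection{Witnesses for unifiability}\label{sec:witness}

We extend the scalar definitions of Section~\ref{sec:scalars} by definitions of new
constants $c_1,\ldots,c_k$. In the rest of the paper, product terms and product
contexts use the constants $1,c_1,\ldots,c_k$. The sign $=$ between product terms
means that they are identical.

\begin{definition}
A \emph{dictionary} consists of a list of scalar definitions and a list
\[
c_j:=g(s_1U_1,\ldots,s_rU_r)\qquad (j=1,\ldots,k).
\]
In the definition of~$c_j$, the symbol $g$ is $+$ or a free symbol, the $s_i$ are
monomials, and the $U_i$ are product terms in $1,c_1,\ldots,c_{j-1}$. In addition,
$c_j$ may be \emph{declared linear over} one product term~$Z$. This is allowed only
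if $g$ is~$+$ and each of $U_1,U_2$ is $1$, or~$Z$, or an earlier constant declared
linear over~$Z$.
\end{definition}

\begin{definition}
A \emph{derivation} over a dictionary is a sequence of \emph{lines} $T\approx T'$
between product terms. Each line is an axiom or follows from earlier lines by
symmetry, by transitivity, or by applying one product context to both sides. The
axioms are $T\approx T$, $\;T\cdot1\approx T$, $\;1\cdot T\approx T$, and the
\emph{exchanges}
\[
P^i[Q^j[T]]\approx Q^j[P^i[T]]\qquad(i,j\ge0).
\]
In an exchange, $(P,Q)$ is $(\square\cdot U,\square\cdot V)$ or
$(U\cdot\square,V\cdot\square)$, and there must be a term~$Z$ such that each of $U,V$
is $Z$ or a constant declared linear over~$Z$.
\end{definition}

Note that an exchange counts as one line, however large $i$ and $j$ are.

\begin{definition}\label{def:witness}
A \emph{witness} for $\Gamma$ consists of a dictionary, a derivation, and a monomial
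$s_x$ and product term $T_x$ for each variable~$x$. It must satisfy the following
conditions for the equations of~$\Gamma$.
\begin{itemize}
\item[1.] For $x=1$: $s_x=1$ and $T_x=1$.
\item[2.] For $x=yz$: $s_x=s_ys_z$, and $T_y\cdot T_z\approx T_x$ is a line.
\item[3.] For $x=f(y_1,\ldots,y_r)$: $s_x=1$, and $T_x$ is a constant with the
definition $f(s_{y_1}T_{y_1},\ldots,s_{y_r}T_{y_r})$.
\item[4.] For $x=y+z$, one of two alternatives holds. The first is that
$T_x=T_y=T_z$ and (\ref{eq:scalarcond}) holds for some $i$ and~$d$. The second is
that there are a definition $c_j:=sU+tV$ and a product context~$C$ such that
$s_y=s_xs$, $s_z=s_xt$, and the derivation has the lines
\[
C[U]\approx T_y,\qquad C[V]\approx T_z,\qquad C[c_j]\approx T_x .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:witness}
\begin{itemize}
\item[\rm(a)] If $\Gamma$ has a witness, then it is unifiable.
\item[\rm(b)] If $\Gamma$ is unifiable, then it has a witness with at most $n$
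definitions of each kind and $O(n^5)$ lines.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of part (a)]
The dictionary gives a value in $\mathcal F$ to each monomial and each product term.
By induction on~$j$ and Lemma~\ref{lem:laws}(a), if $c_j$ is declared linear over a
term with value~$z$, then the value of $c_j$ lies in $\Lin(z)$. So the exchanges are
true in~$\mathcal F$ by Lemma~\ref{lem:laws}(c), and therefore all lines are true.

Give the variable $x$ the value of $s_xT_x$. In the second alternative of
condition~4, Lemma~\ref{lem:laws}(b) shows that in $\mathcal F$,
\[
y+z=s_x\bigl(sC[U]+tC[V]\bigr)=s_x\,C[c_j]=x .
\]
The other cases follow directly from Lemma~\ref{lem:laws}(a) and distributivity.
\end{proof}

\subsection{Short derivations}\label{sec:short}

We now prove part~(b) of Theorem~\ref{thm:witness}. There are two steps. First we
remove all but $n$ linear atoms from a solution, so that few multipliers commute.
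Then we choose a product term for each shape, and count the lines needed to relate
these terms.

Fix a solution of $\Gamma$ in~$M$, and let $a_x$ be the shape of the value of~$x$.
Consider an equation $x=y+z$ with $a_y\ne a_z$. By Lemma~\ref{lem:sigma}, there are a
sequence $C$ of operators and an atom $\alpha=[s,u;t,v]$ such that
\begin{equation}\label{eq:decomp}
a_y=Cu,\qquad a_z=Cv,\qquad a_x=C\alpha .
\end{equation}
Here $s$ and $t$ are as in~(\ref{eq:sum}). Fix such $C$ and~$\alpha$ for each of these
equations. We call these atoms \emph{named}, and also the atoms $a_x$ for the
equations $x=f(\vec y)$. List the named atoms as $\alpha_1,\ldots,\alpha_k$, without
repetition and in order of nondecreasing weight. We have $k\le n$.

\paragraph{Removing the other linear atoms.}
Define $h\colon N\to N$ by induction on weight. It fixes $1$ and the nonlinear
atoms, and $h(ab)=h(a)h(b)$. For a linear atom $\alpha$, put
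\[
h(\alpha):=
\begin{cases}
\bigl[\,[1,1]^j,1;\ 1,h(\beta(\alpha))\,\bigr] & \hbox{if $\alpha=\alpha_j$,}\\
h(\beta(\alpha)) & \hbox{if $\alpha$ is not named.}
\end{cases}
\]
The first value is a linear atom with base $h(\beta(\alpha))$; the scalar $[1,1]^j$
only serves to keep the $h(\alpha_j)$ distinct. The same induction shows that
$h(a)\ne1$ and $\beta(h(a))=h(\beta(a))$ for $a\ne1$. Thus $h$ preserves~$\sim$, and
by~(\ref{eq:commute}) it is well defined on products.

Let $N_0$ be the set of shapes $a$ such that every linear atom in $\at(a)$ is one of
the $h(\alpha_j)$. It contains the range of~$h$, and it is closed under products and
divisors. Let $E$ be the set of $p\in N_0$ such that $p\sim q$ for some $q\ne p$
in~$N_0$. Then $E$ consists of the linear atoms $h(\alpha_j)$ and their bases, so
$|E|\le2n$. A \emph{class} will mean a $\sim$-class of~$E$. We will often use the
following observation about two distinct factorizations of a member of~$N_0$. If they
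differ by a right move, their right factors lie in one class. If they differ by a
left move, their left factors lie in one class.

\paragraph{Codes and the dictionary.}
Fix a linear order on~$E$. Each product in $N_0$ gets a \emph{canonical}
factorization. If its factorizations differ by right moves, take the one with the
largest right factor. If they differ by left moves, take the one with the smallest
left factor. By Lemma~\ref{lem:factor}(a), the two rules agree when both apply. This
choice is symmetric under interchanging left and right and reversing the order.

The \emph{code} $\code a$ of $a\in N_0$ is a product term. The code of $h(\alpha_j)$
is~$c_j$. The code of~$1$, and of every other atom, is~$1$. The code of a product with
canonical factorization $(a,b)$ is $\code a\cdot\code b$. Different shapes may have
the same code. For $a\in N$, write $e(a)=\code{h(a)}$.

By~(\ref{eq:sum}), each equation $x=y+z$ with $a_y=a_z$ determines a generator of~$S$.
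Apply Lemma~\ref{lem:project} to these generators to obtain $\pi$ and the scalar
definitions. If $\alpha_j=[s,u;t,v]$, define
\[
c_j:=\pi(s)e(u)+\pi(t)e(v).
\]
If $\alpha_j=f[s_1,u_1;\ldots;s_r,u_r]$, define
$c_j:=f(\pi(s_1)e(u_1),\ldots,\pi(s_r)e(u_r))$. When $\alpha_j$ is linear, declare
$c_j$ linear over $Z_j=e(\beta(\alpha_j))$.

We check that this is a dictionary. By induction on weight, $c_i$ can occur in $e(a)$
only if $w(\alpha_i)\le w(a)$. So each definition uses only earlier constants. If
$\alpha_j=[s,u;t,v]$ is linear and $u\ne1$, then $u\sim\alpha_j$. Either $u$ is a named
linear atom $\alpha_i$, in which case $e(u)=c_i$ and $Z_i=Z_j$, or else $e(u)=Z_j$.
The same applies to~$v$. Thus the declarations are allowed. Moreover, the codes of
any two members of one class may be used as $U$ and $V$ in an exchange.

\paragraph{Counting lines.}
From now on, shapes and multipliers lie in~$N_0$. Associate with $R_p$ the context
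$\square\cdot\code p$, with $L_p$ the context $\code p\cdot\square$, and with a
sequence $C$ of operators the composition $\widehat C$ of their contexts. Our goal is
a short derivation of the line
\[
\Eq(C,a):\qquad \widehat C[\code a]\approx\code{Ca}.
\]
A line is \emph{trivial} if its two sides are identical. The \emph{table lines} are
the lines $\code p\cdot\code q\approx\code{pq}$ with $p,q\in E$. A \emph{right run} in
a class~$K$ is a sequence $R_{p_1},\ldots,R_{p_m}$, applied in this order, with
$p_1\le\cdots\le p_m$ in~$K$. A \emph{left run} is defined symmetrically, with
$p_1\ge\cdots\ge p_m$.

\begin{claim}\label{clm:fresh}
Let $\rho$ be a nonempty right run in~$K$ with first multiplier~$p_1$, and suppose $a$
has no right divisor in~$K$. If $a\notin E\cup\{1\}$, then $\Eq(\rho,a)$ is trivial.
Otherwise it is obtained by applying a context to a unit axiom or to the table line
for $(a,p_1)$.
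\end{claim}

\begin{proof}
Let $a_0=a$ and $a_i=a_{i-1}p_i$. By Lemma~\ref{lem:factor}(c), the right divisors of
$a_i$ in~$K$ are among $p_1,\ldots,p_i$. For $i\ge2$, a right move applies to
$(a_{i-1},p_i)$. Hence this factorization is canonical, by Lemma~\ref{lem:factor}(a)
and the order of the run. So $\Eq(\rho,a)$ is obtained by applying a context to
$\code a\cdot\code{p_1}\approx\code{ap_1}$. This is a unit axiom if $a=1$, and a table
line if $a\in E$. Otherwise no move leads from $(a,p_1)$ to another factorization, and
the line is trivial.
\end{proof}

\begin{claim}\label{clm:run}
For every run $\rho$ and every~$a$, the line $\Eq(\rho,a)$ can be derived from table
lines in $O(n^2)$ lines. There is a derivation with $O(n^4)$ lines that contains all
table lines.
\end{claim}

\begin{proof}
Say $\rho$ is a nonempty right run in~$K$. By removing right divisors and
using~(\ref{eq:commute}), write $a=\tau b$, where $\tau$ is a possibly empty right run
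in~$K$ and $b$ has no right divisor in~$K$. Let $\tau'$ be the run obtained by merging
$\tau$ and~$\rho$. Then $\tau'b=\rho a$, and we derive
\[
\widehat\rho[\code a]\;\approx\;\widehat\rho[\widehat\tau[\code b]]\;\approx\;
\widehat{\tau'}[\code b]\;\approx\;\code{\rho a}.
\]
The first and last steps use Claim~\ref{clm:fresh}. Each of $\rho$ and $\tau$ is a
composition of at most $|K|$ powers of operators. So the middle step takes at most
$|K|^2$ exchanges, each inside a context. This proves the first statement. Note also
that if $\tau$ is nonempty, then the table lines used belong to products lighter
than~$\rho a$.

Now derive the $O(n^2)$ table lines in order of the weight of~$pq$. The line for
$(p,q)$ is trivial if $pq$ has only one factorization. Otherwise we may assume by
symmetry that a right move applies to $(p,q)$. Then the line is $\Eq(R_q,p)$, and $p$
has a right divisor in the class of~$q$. By the note above, it follows in $O(n^2)$
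lines from table lines that have already been derived.
\end{proof}

Divide a sequence of operators into \emph{segments} as follows. An operator whose
multiplier is not in~$E$ is a segment by itself. The other segments are the maximal
blocks of consecutive operators on the same side with multipliers in one class. Call
the sequence \emph{sorted} if each of these blocks is a run. By~(\ref{eq:commute}), any
sequence can be sorted without changing the map it defines.

\begin{claim}\label{clm:context}
If $C$ is sorted, then $\Eq(C,a)$ has a derivation with $O(n^4)$ lines, for every~$a$.
\end{claim}

\begin{proof}
Let $C$ be $o_1,\ldots,o_m$, let $a_0=a$, and let $a_i=o_ia_{i-1}$. Put
\[
F=\{1\}\cup E\cup\{pq:p,q\in E\}.
\]
Call a segment that begins with $o_i$ \emph{exceptional} if $i=1$ or if one of
$a_{i-1},a_{i-2}$ lies in~$F$. The weights of the $a_i$ increase strictly, so there are
at most $1+2|F|=O(n^2)$ exceptional segments.

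Let $\rho$ be a segment that begins with~$o_i$. We show that $\Eq(\rho,a_{i-1})$ follows
from table lines in $O(n^2)$ lines, and that it is trivial unless $\rho$ is
exceptional. By symmetry, assume that $\rho$ acts on the right.

First suppose $\rho=R_p$ with $p\notin E$. If $a_{i-1}=1$, the line is a unit axiom.
If $a_{i-1}\in E$, the line is the same as $\Eq(L_{a_{i-1}},p)$, and
Claim~\ref{clm:run} applies. In all other cases $a_{i-1}p$ has only one factorization,
and the line is trivial.

Next suppose $\rho$ is a run in~$K$. Claim~\ref{clm:run} gives the bound. If $\rho$ is
not exceptional, then by Claim~\ref{clm:fresh} it suffices to show that $a_{i-1}$ has
no right divisor in~$K$. Suppose $a_{i-1}=xq$ with $q\in K$. Since $a_{i-1}\notin F$,
we have $x\notin E\cup\{1\}$. So no left move leads from $(x,q)$ to another
factorization, and every factorization of $a_{i-1}$ has its right factor in~$K$. Since
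$a_{i-2}\ne1$, the equation $a_{i-1}=o_{i-1}a_{i-2}$ gives a factorization. If $o_{i-1}$
acts on the left, then $a_{i-2}\in K\subseteq F$, a contradiction. If it acts on the
right, then its multiplier is in~$K$, which contradicts the maximality of~$\rho$.

Finally, let $W_i$ be the term obtained by applying the contexts of
$o_{i+1},\ldots,o_m$ to $\code{a_i}$. The required line is $W_0\approx W_m$. For a
segment $o_i,\ldots,o_j$, the line $W_{i-1}\approx W_j$ is obtained by applying a
context to the line just considered. Its two sides are identical unless the segment is
exceptional. We therefore need only the table lines and $O(n^2)$ further lines for each
exceptional segment.
\end{proof}

We can now complete the witness. If $x$ has the value $(s,a_x)$, let $s_x=\pi(s)$ and
$T_x=e(a_x)$. All requirements of Definition~\ref{def:witness} other than the presence
of lines follow from the definitions of $M$ and of the dictionary. For an equation
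$x=yz$, the required line is a unit axiom if $a_z=1$, and otherwise it is
$\Eq(R_{h(a_z)},h(a_y))$. For an equation with the decomposition~(\ref{eq:decomp}),
apply $h$ to the multipliers in~$C$ and sort the result, obtaining~$C'$. The three
required lines, with the common context $\widehat{C'}$, are
\[
\Eq(C',h(u)),\qquad \Eq(C',h(v)),\qquad \Eq(C',h(\alpha)).
\]
By Claim~\ref{clm:context}, $O(n^5)$ lines suffice for all equations together. This
proves part~(b) of Theorem~\ref{thm:witness}.\qed

\subsection{The decision procedure}\label{sec:decide}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{skeleton} of a witness records all its discrete choices. These are the
numbers of definitions and lines, the symbol $g$ of each definition, which constants
are declared linear, and the rule and premises of each line. They also include the
alternatives and indices used in each declaration, in each exchange, and in each
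condition of Definition~\ref{def:witness}. The skeleton omits the monomials, the terms,
the contexts and the exponents in exchanges. By Theorem~\ref{thm:witness}, it suffices
to try all skeletons of a fixed polynomial size. There are exponentially many.

Fix a skeleton. The conditions on monomials and the conditions on terms are independent
of each other. The former are linear equations over the nonnegative integers, as in
Theorem~\ref{thm:scalars}. For the latter, introduce a variable for each unknown term
and each unknown context. All conditions on them are then equations as in
Theorem~\ref{thm:jez}, with two exceptions.

First, the terms in the definition of $c_j$ may use only earlier constants. This is a
regular constraint, since a tree automaton can compute the largest index of a constant
in a term. We add one more constant $c_{k+1}$ to the signature and exclude it from the
values of all variables in the same way. For a context variable~$B$, we do this by
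constraining a new term variable that is set equal to $B[1]$.

Second, for an exchange we must say that a context $B$ is a power of~$P$, where $P$ is
$\square\cdot U$ or $U\cdot\square$. We use the equation
\[
B[P[c_{k+1}]]=P[B[c_{k+1}]].
\]
Since $c_{k+1}$ occurs in neither $B$ nor~$P$, this says that $BP=PB$ as contexts. Every
power of $P$ satisfies it. Conversely, if $BP=PB$ and $B\ne\square$, then comparing the
roots shows that $B=PB'$ for some~$B'$, and $B'P=PB'$. By induction, $B$ is a power
of~$P$.

Thus each skeleton gives a linear system and an instance of Theorem~\ref{thm:jez}, both
of polynomial size. The system $\Gamma$ is unifiable if and only if both are solvable
for some skeleton. The total time is exponential.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds for $\DU$ together with the identity $x+y=y+x$.
\end{corollary}

\begin{proof}
In the constructions of $S$ and~$N$, identify $[s,t]$ with $[t,s]$, and $[s,a;t,b]$ with
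$[t,b;s,a]$. The proofs of the lemmas are unchanged. We now have
$\sigma_{s,t}(a,b)=\sigma_{t,s}(b,a)$, so addition in $M$ is commutative. In
condition~4 of Definition~\ref{def:witness}, allow $y$ and $z$ to be interchanged. This
is sound for commutative addition. The proof of Theorem~\ref{thm:witness}(b) goes
through once we fix an order of the two summands in each generator and each atom that
receives a definition.
\end{proof}

A sentence is \emph{positive} if it is built from equations using $\land$, $\lor$,
$\forall$ and~$\exists$.

\begin{corollary}
It is decidable whether a positive sentence is a logical consequence of~$\DU$.
\end{corollary}

\begin{proof}
Put the sentence in prenex form. As in Herbrand's theorem, replace each universally
quantified variable by a new free function symbol applied to the existential variables
before it. This does not affect whether the sentence follows from~$\DU$. The resulting
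sentence is existential and positive, so it is preserved by homomorphisms. Hence it
follows from $\DU$ if and only if it is true in~$\mathcal F$. That is the case exactly
when some disjunct of the disjunctive normal form of its matrix is a unifiable system.
\end{proof}

\section{Open problems}

With free symbols, we have not determined the exact complexity. The problem is NP-hard
by Theorem~\ref{thm:scalars} and in EXPTIME by Theorem~\ref{thm:main}. Our reduction
runs in nondeterministic polynomial time, so the gap comes entirely from the use of
Theorem~\ref{thm:jez}. The context equations that arise are of a special form, and it
may be possible to solve them in~NP.

One can also ask what happens when multiplication is made associative or commutative.
Without free symbols nothing changes, because multiplication in $S$ already satisfies
both laws. With free symbols, the algebra of shapes would have to be changed. We do not
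know whether either law alone preserves decidability.

Finally, our method handles only equations. The maps $h$ and $\pi$ may identify distinct
elements, so they need not preserve negated equations. Is the existential theory of
$\mathcal F$ decidable?

\end{document}
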